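\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{MinMax}{Theorem~\ref{thm:minmax}}
\newtheorem*{Linking}{Theorem~\ref{thm:linking}}

\newcommand{\sm}{\setminus}
\newcommand{\cf}{\kappa}

\title{A short proof of the linking theorem\\ for infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn and Wollan extended Tutte's linking theorem to finitary and co-finitary
matroids. We give a short proof of their result by comparing two bases.
The proof uses neither Tutte's theorem nor submodularity, and it also covers
every matroid in which the two given sets have finite connectivity.
\end{abstract}

\section{Introduction}

Connectivity in a finite matroid is usually handled by adding and subtracting
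ranks. In an infinite matroid this is not possible, and statements with a
short finite proof can become laborious. In this article we show that the
linking theorem, the matroid counterpart of Menger's theorem, still has a short
proof, provided it is read as a statement about bases.

Let $M$ be a matroid on a ground set $E$. If $M$ is finite, the
\emph{connectivity} of a set $U\subseteq E$ is
$\cf_M(U)=r(U)+r(E\sm U)-r(E)$. Bruhn and Wollan~\cite{BW} found a definition
that makes sense in every matroid; we recall it in Section~\ref{sec:con}.
For disjoint sets $X,Y\subseteq E$ one puts
\[
\cf_M(X,Y):=\min\{\cf_M(U): X\subseteq U\subseteq E\sm Y\}.
\]
Tutte~\cite{Tutte} proved that a finite matroid always has a minor on
$X\cup Y$ in which this number is unchanged. The main result of~\cite{BW}
extends this to \emph{finitary} matroids, those without infinite circuits,
and to their duals, the \emph{co-finitary} matroids.

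\begin{theorem}[Bruhn and Wollan~\cite{BW}]\label{thm:linking}
If $X$ and $Y$ are disjoint sets of elements of a finitary or co-finitary
matroid $M$, then $E(M)\sm(X\cup Y)$ can be partitioned into sets $C$ and $D$
with $\cf_{M/C-D}(X,Y)=\cf_M(X,Y)$.
\end{theorem}

Most of the work in~\cite{BW} goes into the case that $\cf_M(X,Y)$ is finite.
First, $X$ and $Y$ are replaced by finite subsets, by means of submodularity,
a lemma on nested separations and Zorn's lemma. Next, a theory of connected
components is used to find circuits that destroy separations of small order.
This produces a finite restriction, to which Tutte's theorem is applied.

Our proof needs none of these steps. Call a pair $(B,B')$ of bases of $M$ an
\emph{$X$--$Y$ link} if
\[
B\sm B'\subseteq X\quad\text{and}\quad B'\sm B\subseteq Y,
\]
and call $|B\sm B'|$ its \emph{order}. Links take the place of the path systems
in Menger's theorem.

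\begin{theorem}\label{thm:minmax}
In every matroid $M$, and for all disjoint $X,Y\subseteq E(M)$, the supremum of
the orders of the $X$--$Y$ links is $\cf_M(X,Y)$.
\end{theorem}

Theorem~\ref{thm:minmax} is proved in Section~\ref{sec:con} with a single
augmenting path. In Section~\ref{sec:linking} we read off the minor from a link
of largest order: outside $X\cup Y$ the two bases agree, so we contract what
they contain and delete the rest. The assumption on $M$ serves only to ensure
that an infinite supremum is attained. Thus we also obtain the conclusion of
Theorem~\ref{thm:linking} for arbitrary matroids whenever $\cf_M(X,Y)$ is
finite. This includes Tutte's theorem, and it is the finite-connectivity case of
a conjecture in~\cite{BW}.

The tools we use are known. The augmenting path is the one from matroid union
and intersection (see~\cite[Chapter~41]{Schrijver}), and in finite matroids the
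relation between matroid intersection and connectivity is classical
(see~\cite{BixbyCunningham}). In infinite matroids such paths appear as the
exchange chains of Aigner-Horev, Carmesin and Fr\"ohlich~\cite{ACF} and of
Bowler and Carmesin~\cite{BC}. The sequence of circuits in
Lemma~\ref{lem:inf} is taken from~\cite{BW}; that part of the theorem is also
set as an exercise in Bowler's course~\cite{Bowler}. Our contribution is to run
the whole proof on links. Besides removing the reduction to finite matroids,
this makes separate lemmas on the behaviour of $\cf$ under duality and minors
unnecessary.

\section{Infinite matroids}\label{sec:defs}

Matroids are understood in the sense of~\cite{axioms}. Sizes of sets are taken
in $\mathbb N\cup\{\infty\}$, and the parts of a partition may be empty. We
write $A+e$ for $A\cup\{e\}$ and $A-e$ for $A\sm\{e\}$. A \emph{basis of a set}
$A$ is a basis of the restriction $M|A$, or equivalently an independent subset
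of $A$ that spans $A$. The bases of the dual $M^*$ are the complements of the
bases of $M$.

Beyond the definitions of closure and minors, we use the following basic facts,
for which we refer to~\cite{axioms,Oxley}.
\begin{enumerate}[(F1)]
\item Every independent subset of a set $A$ extends to a basis of $A$. If $A$
spans $M$, then this is a basis of $M$.
\item If $B$ is a basis and $e\notin B$, then $B+e$ contains a unique circuit,
the \emph{fundamental circuit} $C(e,B)$. For every $f\in C(e,B)-e$, the set
$B+e-f$ is a basis.
\item Any two bases $B,B'$ satisfy $|B\sm B'|=|B'\sm B|$, and hence $|B|=|B'|$.
\item Let $I$ be a basis of $A$, and let $J\subseteq E\sm A$. Then $J$ is
independent in $M/A$ if and only if $I\cup J$ is independent in $M$, and $J$ is
a basis of $M/A$ if and only if $I\cup J$ is a basis of $M$.
\end{enumerate}
As a consequence,
\begin{equation}\label{eq:lift}
\text{\em every circuit of $M/A$ is contained in a circuit of $M$.}
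\end{equation}
Indeed, if $O$ is a circuit of $M/A$ and $I$ is a basis of $A$, then $I\cup O$
contains a circuit $O'$ of $M$. By~(F4), the subset $O'\sm A$ of $O$ is
dependent in $M/A$, so it is all of $O$.

\section{Connectivity and links}\label{sec:con}

The \emph{nullity} $n(A)$ of a set $A\subseteq E$ is the least number of
elements that must be removed from $A$ to leave an independent set. Clearly $n$
is monotone. By (F1) and (F3), applied to $M|A$, we have $n(A)=|A\sm I|$ for
every basis $I$ of $A$.

Let $(U,V)$ be a partition of $E$, let $I$ be a basis of $U$, and let $J$ be a
basis of~$V$. The definition of Bruhn and Wollan, written in terms of nullity as
in~\cite{ENR}, is
\[
\cf_M(U):=n(I\cup J).
\]
For completeness, here is their reason why the choice of bases does not matter.
Pick $L\subseteq I$ so that $L\cup J$ is a basis of $M$. By~(F4), $L\cup J'$ is a
basis of $M$ for every basis $J'$ of $V$, and so $n(I\cup J')=|I\sm L|$ does not
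depend on $J'$. The same holds with $U$ and $V$ interchanged.

From now on, $X$ and $Y$ are disjoint subsets of $E$, and \emph{link} means
$X$--$Y$ link. Links exist, since $(B,B)$ is one for every basis $B$.

\begin{lemma}\label{lem:bound}
Let $(B,B')$ be a link, and let $(U,V)$ be a partition of $E$ with
$X\subseteq U$ and $Y\subseteq V$. Then $|B\sm B'|\leq\cf_M(U)$. Equality holds
if $B\cap U$ spans $U$ and $B'\cap V$ spans $V$.
\end{lemma}
\begin{proof}
Extend $B\cap U$ to a basis $I$ of $U$, and $B'\cap V$ to a basis $J$ of $V$. As
$(B,B')$ is a link, $B\cup B'=(B\cap U)\cup(B'\cap V)\subseteq I\cup J$. Hence
\[
|B\sm B'|=n(B\cup B')\leq n(I\cup J)=\cf_M(U).
\]
Under the additional assumption, $B\cup B'=I\cup J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
By Lemma~\ref{lem:bound}, the supremum is at most $\cf_M(X,Y)$. We may therefore
assume that it is finite, and choose a link $(B,B')$ of largest order. Define a
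digraph on $E$ with
\begin{itemize}
\item a \emph{red} arc $u\to v$ whenever $u\notin B$ and $v\in C(u,B)-u$; and
\item a \emph{blue} arc $u\to v$ whenever $v\notin B'$ and $u\in C(v,B')-v$.
\end{itemize}
Let $U\supseteq X$ be the set of elements that can be reached from $X$ by a
directed path, and put $V:=E\sm U$. No arc goes from $U$ to $V$. Thus
$C(u,B)\subseteq U$ for all $u\in U\sm B$, and $C(v,B')\subseteq V$ for all
$v\in V\sm B'$. So $B\cap U$ spans $U$ and $B'\cap V$ spans $V$. If
$Y\subseteq V$, then Lemma~\ref{lem:bound} yields
$\cf_M(X,Y)\leq\cf_M(U)=|B\sm B'|$, and we are done.

Suppose, then, that there is a directed path from $X$ to $Y$, and let
$e_0e_1\ldots e_m$ be a shortest one. For each of its red arcs $e_i\to e_{i+1}$,
from the last to the first, we modify $B$ by inserting $e_i$ and removing
$e_{i+1}$. When this arc has its turn, only elements $e_j$ with $j>i+1$ have
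been removed. None of them lies in the original circuit $C(e_i,B)$, since an arc
$e_i\to e_j$ would shorten the path. That circuit is therefore still the
fundamental circuit of $e_i$, and by~(F2) the exchange gives a basis. Let $B_1$
be the basis obtained in the end.

Similarly, for each blue arc $e_i\to e_{i+1}$ of the path, from the first to the
last, we modify $B'$ by removing $e_i$ and inserting $e_{i+1}$. This time only
elements $e_j$ with $j<i$ have been removed before, and none of them lies in the
original circuit $C(e_{i+1},B')$, since an arc $e_j\to e_{i+1}$ would shorten the
path. So we end with a basis $B_1'$.

Consider the difference $\chi_B-\chi_{B'}$ of the indicator functions. Whatever
the colour of $e_i\to e_{i+1}$, its exchange raises this difference by~$1$ at
$e_i$ and lowers it by~$1$ at $e_{i+1}$. Summing along the path gives
\[
\chi_{B_1}-\chi_{B_1'}=\chi_B-\chi_{B'}+\chi_{\{e_0\}}-\chi_{\{e_m\}}.
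\]
As $\chi_B-\chi_{B'}$ is non-negative at $e_0\in X$ and non-positive at
$e_m\in Y$, it follows that $B_1\sm B_1'$ is $B\sm B'$ with the new element
$e_0$, and that $B_1'\sm B_1$ is $B'\sm B$ with the new element $e_m$. Thus
$(B_1,B_1')$ is a link of larger order, a contradiction.
\end{proof}

\section{The linking theorem}\label{sec:linking}

If $\cf_M(X,Y)$ is finite, then Theorem~\ref{thm:minmax} provides a link of
order $\cf_M(X,Y)$. The next lemma provides one in the remaining case.

\begin{lemma}\label{lem:inf}
If the links of a finitary or co-finitary matroid $M$ have no finite bound on
their orders, then $M$ has a link of infinite order.
\end{lemma}
\begin{proof}
A pair $(B,B')$ is a link of $M$ if and only if $(E\sm B',E\sm B)$ is a link of
$M^*$, and the two have the same order. So we may assume that $M$ is finitary.
We first show that
\begin{equation}\label{eq:circuit}
\text{\em if $W\subseteq E$ is finite, then some circuit of $M/W$ meets both
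$X$ and $Y$.}
\end{equation}
Take a link $(B,B')$ of order greater than $|W|$, and put
$A:=(B\cap B')\cup W$. The basis $B\sm B'$ of $M/(B\cap B')$ has more than $|W|$
elements, so by~(F3) the set $A$ does not span $M$. On the other hand,
$A\cup X\supseteq B$ and $A\cup Y\supseteq B'$ both span $M$. Hence $M/A$ has a
non-loop $x\in X$ and a basis contained in $Y$. The fundamental circuit of $x$
with respect to this basis meets $X$ and $Y$. As $M/A$ is a contraction of $M/W$,
claim~\eqref{eq:circuit} follows from~\eqref{eq:lift}.

Starting from $W_0:=\emptyset$, choose for $i=1,2,\ldots$ a circuit $O_i$ of
$M/W_{i-1}$ with elements $x_i\in O_i\cap X$ and $y_i\in O_i\cap Y$, and put
$W_i:=W_{i-1}\cup O_i$. Each $O_i$ is finite by~\eqref{eq:lift}, so
\eqref{eq:circuit} applies at every step. Let
\[
W:=\bigcup_i W_i,\qquad I:=W\sm\{y_1,y_2,\ldots\},\qquad
I':=W\sm\{x_1,x_2,\ldots\}.
\]
Since $O_i-y_i$ is a basis of $O_i$ in $M/W_{i-1}$, induction and~(F4) show that
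$I\cap W_i$ is a basis of $W_i$ for every $i$. So $I$ spans $W$, and it is
independent because $M$ is finitary. Thus $I$ is a basis of $W$, and likewise
so is $I'$. For any basis $L$ of $M/W$, the pair $(I\cup L,I'\cup L)$ is now a
link of infinite order, by~(F4).
\end{proof}

We can now prove the main theorem, together with the extension announced in the
introduction.

\begin{Linking}[extended]
Let $X$ and $Y$ be disjoint sets of elements of a matroid $M$. If $M$ is
finitary or co-finitary, or if $\cf_M(X,Y)$ is finite, then
$E(M)\sm(X\cup Y)$ can be partitioned into sets $C$ and $D$ with
$\cf_{M/C-D}(X,Y)=\cf_M(X,Y)$.
\end{Linking}
\begin{proof}
Put $k:=\cf_M(X,Y)$. By Theorem~\ref{thm:minmax} and Lemma~\ref{lem:inf}, $M$
has a link $(B,B')$ of order $k$, and none of larger order. Let
\[
C:=B\sm(X\cup Y)=B'\sm(X\cup Y),\qquad D:=E\sm(X\cup Y\cup C),
\]
and $N:=M/C-D$. As $C$ is contained in a basis of $M$ that avoids $D$, the bases
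of $N$ are the sets $A\subseteq X\cup Y$ for which $A\cup C$ is a basis of $M$.
So $(B\sm C,B'\sm C)$ is a link of $N$ of order $k$. Conversely, adding $C$ to
both bases of a link of $N$ gives a link of $M$ of the same order. The largest
order of a link of $N$ is therefore $k$, and Theorem~\ref{thm:minmax}, applied
to $N$, gives $\cf_N(X,Y)=k$.
\end{proof}

Bruhn and Wollan conjecture that Theorem~\ref{thm:linking} needs no assumption
on $M$ at all. We have not settled this when $\cf_M(X,Y)=\infty$. By the proof
above, a positive answer to the following question would do so.

\begin{problem}
Does Lemma~\ref{lem:inf} hold for every matroid?
\end{problem}

\end{document}
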